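\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title[Entries of contingency tables]{Random contingency tables, entry by entry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A contingency table is a matrix of nonnegative integers with prescribed row and column sums, called its margins. Barvinok asked in 2010 whether an individual entry of a large uniformly distributed table is approximately geometric, with the mean predicted by the maximum entropy principle. We answer this question for {\em smooth} margins (the row sums are comparable, and so are the column sums), with no restriction on the shape or density of the table. For an $m\times n$ table with average entry $s$, the answer is yes for every entry whose predicted mean $z$ satisfies $1+z=o(\sqrt{s(1+s)\min(m,n)})$. Such entries are asymptotically independent, and the scale cannot be enlarged. For arbitrary margins, every entry outside a bounded number of rows and columns is close to a geometric random variable. We also find the limit law of the corner entry throughout the phase transition in Barvinok's example with one heavy row and one heavy column.
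\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

Data classified according to two attributes are recorded in a {\em contingency table}, a matrix of nonnegative integers whose row and column sums are called its {\em margins}. The uniform distribution on the tables with given margins is the reference measure for the volume test of Diaconis and Efron \cite{DE}. Barvinok \cite{Bar} showed that, for smooth margins, sums over a positive fraction of the entries of a uniform table behave as if the entries were independent and geometric. The means of these geometric variables form the {\em typical table}, which solves a maximum entropy problem. He asked whether the same picture is correct for an individual entry.

Smoothness does not keep the typical table under control. For $n\times n$ tables with row and column sums $(R,n,\ldots,n)$, Barvinok observed that its corner entry is bounded when $R=2n$ and of order $n$ when $R=3n$. The earlier results on single entries that we know either exclude this condensation or use the symmetry coming from many equal margins. Uniform doubly stochastic matrices were treated in \cite{CDS}. Asymptotic counting formulas, whose ratios give access to single entries, are available for constant margins \cite{CM}, for sparse tables \cite{GM}, and for dense tables whose typical entries all have the same order \cite{BaH}. Dittmer, Lyu and Pak \cite{DLP} located the phase transition in a version of Barvinok's example with polynomially many heavy rows and columns; their result on the law of the corner entries needs more than $\sqrt n$ of them. Lyu and Mukherjee \cite{LM} developed a general theory for {\em tame} margins, those with typical entries bounded above and below, and used it to confirm Barvinok's prediction for margins obtained by repeating a fixed pattern.

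In this paper we answer the question for all smooth margins. The prediction is correct for every entry whose typical value lies below an explicit scale, and it can fail as soon as that scale is reached. We also show that the geometric shape of the distribution needs no assumption on the margins, provided that we stay away from the few largest rows and columns.

One step of our argument adapts a sampling comparison used by Evans and Wakolbinger \cite{EW}. They study a Markov chain conditioned on a distant endpoint by attaching auxiliary labels that form an exchangeable sequence. A comparison of sampling with and without replacement then shows that the conditioned chain is asymptotically driven by independent inputs. A uniform table is also a conditioned object, namely a matrix of independent geometric variables conditioned on its margins. We label the units in one of its cells, and the same comparison bounds the tail of the entry from below by that of a mixture of geometric distributions. Mixtures have log-convex tails, whereas the true tail is log-concave, so the mixture must be almost degenerate.

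We need some notation to state the result. Let $r=(r_1,\ldots,r_m)$ and $c=(c_1,\ldots,c_n)$ be vectors of nonnegative integers with the same sum $N$. Let $X$ be uniformly distributed on the tables with row sums $r$ and column sums $c$. A {\em cell} is a pair $e=(i,j)\in[m]\times[n]$, and we put $\mu_e:=\bE X_e$. Write $\Geo(z)$ for the distribution on $\{0,1,\ldots\}$ with mean $z$ that gives mass $(1-q)q^k$ to $k$, where $q=z/(1+z)$. The total variation distance is denoted by $\dTV$.

For positive margins, the typical table $(z_e)$ is the unique maximizer of
\[
\sum_e \big[(z_e+1)\log(z_e+1)-z_e\log z_e\big]
\]
among nonnegative real matrices with margins $r,c$. Its entries are positive, and there are Lagrange multipliers $\alpha_i,\beta_j$ such that
\begin{equation}
\label{E:theta}
\theta_{ij}:=\log(1+1/z_{ij})=\alpha_i+\beta_j;
\end{equation}
see \cite{Bar}. For $0<\delta\le1$, call positive margins {\em $\delta$-smooth} if
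\[
\min_i r_i\ge\delta\max_i r_i
\quad\text{and}\quad
\min_j c_j\ge\delta\max_j c_j.
\]
The definition in \cite{Bar} also asks that $m$ and $n$ be comparable and that the average entry be bounded below. We need neither condition. Set
\[
s:=\frac{N}{mn},\qquad \sigma:=\sqrt{s(1+s)\min(m,n)}.
\]

\begin{theorem}
\label{T:summary}
Let $X$ be a uniformly distributed table with margins $r,c$.
\begin{itemize}
\item[(a)]
There is an absolute constant $C$ such that, for arbitrary margins listed in nonincreasing order and every cell $(i,j)$,
\[
\dTV\big(X_{ij},\Geo(\mu_{ij})\big)\le C\min(i,j)^{-1/12}.
\]
\item[(b)]
For each $\delta$ there is a constant $C$ such that, for all $\delta$-smooth margins and every set $F$ of cells,
\[
\dTV\Big((X_e)_{e\in F},\ \bigotimes_{e\in F}\Geo(z_e)\Big)
\le \frac{C}{\sigma}\sum_{e\in F}(1+z_e).
\]
Moreover, $|\mu_e/z_e-1|\le C(1+z_e)/\sigma$ whenever the right side is at most $1$.
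\item[(c)]
The scale $\sigma$ cannot be enlarged. There are $\frac13$-smooth $n\times n$ margins with $1+z_{11}=O(\sigma)$ for which the distance from $X_{11}$ to the family of all geometric distributions stays bounded away from zero as $n\to\infty$.
\end{itemize}
\end{theorem}

We do not claim that the rates in (a) and (b) are optimal, and we do not compare $\mu_e$ with $z_e$ for margins that are not smooth.

Section~\ref{S:tails} collects inequalities valid for all margins, and Section~\ref{S:labeled} introduces the labels. In Section~\ref{S:rates} we show that, for smooth margins, the matrix of means almost satisfies \eqref{E:theta}. Section~\ref{S:stability} shows that such a matrix is close to the typical table. The proofs of (a) and (b) are completed in Section~\ref{S:proof}. Part (c) comes from Section~\ref{S:examples}, where we work out Barvinok's example and that of Dittmer, Lyu and Pak.

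\section{Tail probabilities}
\label{S:tails}

The margins are arbitrary in this section and the next. Let $T(r,c)$ be the number of tables with margins $r,c$; it is zero if some margin is negative. Let $E_e$ be the matrix with a one in cell $e$ and zeros elsewhere, and put $S_e(x):=\bP\{X_e\ge x\}$.

If $Y$ is a fixed table with margins $r',c'$, then subtracting $Y$ shows that
\begin{equation}
\label{E:kernel}
\bP\{X\ge Y\}=\frac{T(r-r',c-c')}{T(r,c)}.
\end{equation}
We will use two operations that preserve uniformity.
\begin{itemize}
\item {\em Shifting.} Given $\{X\ge Y\}$, the table $X-Y$ is uniform with margins $r-r'$, $c-c'$.
\item {\em Coarsening.} Given the residues of all entries modulo an integer $h\ge1$, the table $\lfloor X/h\rfloor$ is uniform, with margins determined by the residues.
\end{itemize}

We also need three facts from the theory of Lorentzian polynomials of Br\"and\'en and Huh \cite{BrH}. For a homogeneous polynomial $f=\sum_\nu f_\nu x^\nu$, put $\mathcal N(f):=\sum_\nu f_\nu x^\nu/\nu!$.
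\begin{itemize}
\item Powers of linear forms with nonnegative coefficients are Lorentzian.
\item If $\mathcal N(f)$ and $\mathcal N(g)$ are Lorentzian, then so is $\mathcal N(fg)$ \cite[Corollary~3.8]{BrH}.
\item The Hessian of any derivative of order $d-2$ of a Lorentzian polynomial of degree $d$ has at most one positive eigenvalue.
\end{itemize}
Their application to the generating function of contingency tables is due to Br\"and\'en, Leake and Pak \cite{BLP}.

\begin{lemma}
\label{L:basic}
The following statements, and their analogues for columns, hold.
\begin{itemize}
\item[(a)] The sequence $S_e$ is log-concave. In particular,
\[
S_e(x+y)\le S_e(x)S_e(y)\quad\text{and}\quad S_e(1)\ge\mu_e/(1+\mu_e).
\]
\item[(b)] Let $G$ be the number of positive entries of row $i$ in a set $B$ of columns. Then $\mathrm{Var}\,G\le\bE G$, and so $\bP\{G\le\bE G/2\}\le4/\bE G$.
\item[(c)] If $r_i\ge r_{i'}$, then $S_{ij}(x)\ge S_{i'j}(x)$ for all $j$ and $x$.
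\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{E:lorentz}
\sum_{j,j'\in B}\bP\{X\ge E_{ij}+E_{ij'}\}\le\Big(\sum_{j\in B}S_{ij}(1)\Big)^2.
\end{equation}
We may assume $r_i\ge2$. Let $f:=\prod_{u,v}\sum_{k=0}^N x_u^ky_v^{N-k}$, the product being over all cells. The operator $\mathcal N$ sends the factor indexed by $(u,v)$ to $(x_u+y_v)^N/N!$, so $\mathcal N(f)$ is Lorentzian. Differentiate it according to the multi-index $(r-2\ind_i,\,mN\ind-c)$, and let $M$ be the Hessian of the result. Then
\begin{gather*}
M_{x_ix_i}=T(r,c)>0,\qquad M_{x_iy_j}=T(r-\ind_i,c-\ind_j),\\
M_{y_jy_{j'}}=T(r-2\ind_i,c-\ind_j-\ind_{j'}).
\end{gather*}
The form $M$ is not positive definite on the plane spanned by the $x_i$ direction and the sum of the $y_j$ directions, $j\in B$. Its determinant there is therefore nonpositive, which is \eqref{E:lorentz} by \eqref{E:kernel}.

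(a) With $B=\{j\}$ we get $S_e(2)\le S_e(1)^2$. Shifting by $xE_e$ gives log-concavity. The last claim follows from $\mu_e\le\sum_{x\ge1}S_e(1)^x$.

(b) Dropping the terms with $j=j'$ in \eqref{E:lorentz} gives $\bE[G(G-1)]\le(\bE G)^2$. Now use Chebyshev's inequality.

(c) Fix all rows other than $i$ and $i'$. The number of completions is the coefficient of $w^{r_i}$ in a product of polynomials $1+w+\cdots+w^{t}$ of total degree $r_i+r_{i'}$. Such a product has symmetric unimodal coefficients. Hence $T$ is nonincreasing in $|r_i-r_{i'}|$ when $r_i+r_{i'}$ and the other margins are fixed. The claim follows from \eqref{E:kernel}.
\end{proof}

\section{Labeled tables}
\label{S:labeled}

Fix a cell $e=(i,j)$, sets $A\subseteq[m]\setminus\{i\}$ and $B\subseteq[n]\setminus\{j\}$, and integers $t,g\ge1$.

\begin{definition}
\label{D:rho}
A cell is {\em occupied} if its entry is at least $t$. Let $U$, $V$ and $H$ be the numbers of occupied cells in the blocks $\{i\}\times B$, $A\times\{j\}$ and $A\times B$, respectively. The {\em directing variable} of $e$ is $\rho:=UV/H$ if $\min(U,V,H)\ge g$, and $\rho:=0$ otherwise.
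\end{definition}

\begin{definition}
A {\em $k$-labeled table} is a table $x'$ with margins $r,c$ and $x'_e\ge kt$, together with a sequence $w_1,\ldots,w_k$ of occupied cells of $x'$ in $A\times B$. Its {\em weight} is $H(x')^{-k}$.
\end{definition}

Thus $k$ packets of $t$ units in the cell $e$ receive exchangeable labels, drawn with replacement from the occupied cells of $A\times B$. The weights of the labelings of $x'$ sum to one if $H(x')>0$.

The {\em switching} at $(i',j')\in A\times B$ adds $t(E_{ij}+E_{i'j'}-E_{ij'}-E_{i'j})$ to a table, and so preserves the margins. It lets us read the labels as samples from row $i$ and column $j$ of another table. Counting by switchings is a classical technique \cite{McK,GM}, and the comparison of the two kinds of sampling is the one behind the finite de Finetti theorem \cite{DF}.

\begin{lemma}
\label{L:labels}
Let $\phi$ be a nonnegative function of a table that does not depend on the entries in the three blocks of Definition~\ref{D:rho}. For every $k\ge1$,
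\begin{equation}
\label{E:lower}
\bE[\phi(X-ktE_e);\,X_e\ge kt]\ge(1-2k^2/g)\,\bE[\phi(X)\rho^k].
\end{equation}
Furthermore,
\begin{equation}
\label{E:upper}
\bE\rho\ge(1-1/g)S_e(t)-\bP\{X_e\ge t,\ \min(U,V)\le g\}.
\end{equation}
\end{lemma}

\begin{proof}
Given a table $x$, choose in order $k$ distinct occupied cells $(i,j_l)$ with $j_l\in B$ and $k$ distinct occupied cells $(i_l,j)$ with $i_l\in A$. There are $(U)_k(V)_k$ choices, where $(u)_k:=u(u-1)\cdots(u-k+1)$. Switch at all the cells $w_l:=(i_l,j_l)$. The result is a $k$-labeled table $(x',w_1,\ldots,w_k)$, from which $x$ and the choices can be recovered. Also $H(x')\le H(x)+k$ and $\phi(x'-ktE_e)=\phi(x)$. Summing weights gives
\begin{equation}
\label{E:exact}
\bE[\phi(X-ktE_e);\,X_e\ge kt]\ge\bE\Big[\phi(X)\frac{(U)_k(V)_k}{(H+k)^k}\Big].
\end{equation}
For integers $u\ge g$ we have $(u)_k/u^k\ge1-k^2/(2g)$ and $u^k/(u+k)^k\ge1-k^2/g$. This proves \eqref{E:lower}.

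When $k=1$, every labeled table $(x',w_1)$ arises from some $x$ in this way. We have $U(x)\ge U(x')$, $V(x)\ge V(x')$ and $H(x')-1\le H(x)\le H(x')$. Consequently,
\[
\bP\{X_e\ge t,\ \min(U,V,H)\ge g+1\}\le\bE\rho.
\]
Next, \eqref{E:exact} shows that $\bE[UV/(H+1)]\le1$ for any uniform table. By Markov's inequality, the event $\{\min(U,V)\ge g+1,\ H\le g\}$ has probability at most $1/g$. Shifting by $tE_e$ does not change $U,V,H$, so the same bound holds conditional on $\{X_e\ge t\}$. This proves \eqref{E:upper}.
\end{proof}

\begin{corollary}
\label{C:tail}
If $t=1$ and $\min(\bE U,\bE V)\ge2g$, then $S_e(k)\ge S_e(1)^k-7k^2/g$ for all $k\ge1$.
\end{corollary}

\begin{proof}
Lemma~\ref{L:basic}(b) and \eqref{E:upper} give $\bE\rho\ge S_e(1)-5/g$. Apply \eqref{E:lower} with $\phi=1$, and then Jensen's inequality.
\end{proof}

\section{Rates of decay}
\label{S:rates}

Suppose now that the margins are $\delta$-smooth. The letters $C$ and $\gamma$ denote large and small positive constants that may change from line to line. They, and the constants implicit in $O(\cdot)$ and $\asymp$, depend only on $\delta$. Put
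\[
h:=\max(1,\lfloor\delta s/2\rfloor),\qquad
L:=\min(m,n)\min(1,s),\qquad
\eps:=\frac{1}{h\sqrt L}\asymp\frac1\sigma.
\]
Throughout this section $L$ is assumed to exceed a sufficiently large constant. We have $\delta sn\le r_i\le sn/\delta$ and $h\le\delta sn/4$, and similarly for columns. In particular, $S_e(h)>0$ for every $e$.

\begin{lemma}
\label{L:occupied}
Any given row has at least $\gamma n\min(1,s)$ entries of size at least $h$, except with probability $C/L$. The same holds for columns with $m$ in place of $n$. Both statements remain true conditional on $\{X_e\ge t\}$, for any $e$ and any $t\le h$.
\end{lemma}

\begin{proof}
Shift by $tE_e$, where $t=0$ is allowed, and coarsen by $h$. Whatever the residues, we obtain a uniform table $X'$ with margins satisfying
\[
r_i'\ge\frac{\delta sn-h-n(h-1)}{h}\ge\frac{\delta sn}{4h},
\qquad c_j'\le\frac{sm}{\delta h}.
\]
By Lemma~\ref{L:basic}(c), each entry in the smallest row of $X'$ has mean at most $s/(\delta h)$. By Lemma~\ref{L:basic}(a), the expected number of positive entries in that row is at least
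\[
\frac{\delta sn/(4h)}{1+s/(\delta h)}\ge2\gamma n\min(1,s).
\]
Lemma~\ref{L:basic}(c) extends this bound to every row, and Lemma~\ref{L:basic}(b) completes the proof.
\end{proof}

For smooth margins we always take $g:=\lfloor\gamma L/3\rfloor$, with $\gamma$ as in Lemma~\ref{L:occupied}.

\begin{lemma}
\label{L:rho}
Suppose that $1\le t\le h$ and that $A$ and $B$ omit at most $g$ rows and $g$ columns, respectively. Then
\[
|\bE\rho-S_e(t)|\le CS_e(t)/L
\quad\text{and}\quad
\bE[(\rho-S_e(t))^2]\le CS_e(t)^2/L.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{L:occupied} and \eqref{E:upper} give $\bE\rho\ge(1-C/L)S_e(t)$. Taking $\phi=1$ and $k=1,2$ in \eqref{E:lower} gives $\bE\rho\le(1+C/L)S_e(t)$ and
\[
\bE\rho^2\le(1+C/L)S_e(2t)\le(1+C/L)S_e(t)^2.
\]
The second claim follows on expanding the square.
\end{proof}

Write $\bar x:=\min(x,1)$, and define the two rates
\[
\lambda_e:=-\frac1h\log S_e(h),\qquad \psi_e:=\log(1+1/\mu_e).
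\]

\begin{proposition}
\label{P:rates}
For all cells and all integers $x\ge0$,
\begin{gather}
1-C/L-C\eps^2x^2\le S_e(x)\exp(\lambda_ex)\le1+C/L,\label{E:tail}\\
|\lambda_{ij}+\lambda_{i'j'}-\lambda_{ij'}-\lambda_{i'j}|\le C/(hL).\label{E:additive}
\end{gather}
Moreover, there are numbers $a_i,b_j\ge0$ such that
\begin{equation}
\label{E:psi}
|\psi_{ij}-\lambda_{ij}|+|\lambda_{ij}-a_i-b_j|\le\frac{C\eps^2}{\eps+\bar\lambda_{ij}}.
\end{equation}
\end{proposition}

\begin{proof}
Take $t=h$, and let $A$ and $B$ omit only the row and column of $e$. By \eqref{E:lower}, Jensen's inequality and Lemma~\ref{L:rho},
\[
S_e(kh)\ge(1-Ck^2/L)S_e(h)^k,\qquad k\ge1.
\]
The function $\chi(x):=\log S_e(x)+\lambda_ex$ is concave and vanishes at $0$ and $h$. Therefore $0\le\chi\le-\chi(2h)\le C/L$ on $[0,h]$, and $\chi$ is nonincreasing on $[h,\infty)$. Taking $k=\lceil x/h\rceil$ proves \eqref{E:tail}.

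For \eqref{E:additive}, assume $i\ne i'$ and $j\ne j'$, and let $A$ and $B$ omit just these rows and columns. By Definition~\ref{D:rho}, the four directing variables satisfy
\[
\rho_{ij}\rho_{i'j'}=\rho_{ij'}\rho_{i'j}.
\]
For two of these cells $e,f$, Lemma~\ref{L:rho} and the Cauchy--Schwarz bound on the covariance give $\bE[\rho_e\rho_f]=S_e(h)S_f(h)(1+O(1/L))$. This proves \eqref{E:additive}.

We next observe that
\begin{equation}
\label{E:small}
\eps+\bar\lambda_{ij}\le C/h.
\end{equation}
This is clear if $h=1$. Otherwise $s\ge1$, and Lemma~\ref{L:occupied} provides $j'$ and $i'$ with $S_{ij'}(h)\ge\gamma$ and $S_{i'j}(h)\ge\gamma$. Then \eqref{E:small} follows from \eqref{E:additive}, since $\lambda_{i'j'}\ge0$.

Let $(i_0,j_0)$ minimize $\lambda$, and put $a_i:=\lambda_{ij_0}-\lambda_{i_0j_0}$ and $b_j:=\lambda_{i_0j}$. As $1/(hL)=\eps^2h$, the bound on the second term in \eqref{E:psi} follows from \eqref{E:additive} and \eqref{E:small}.

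For the first term, drop the subscripts and let $\Lambda$ be a large constant. We may assume $\Lambda\eps<1$.

\noindent{\bf Case I.} Here $\bar\lambda\ge\Lambda\eps$. Put $\zeta:=\sum_{x\ge1}\exp(-\lambda x)$, so that $\lambda=\log(1+1/\zeta)$ and $1+\zeta\asymp1/\bar\lambda$. We have $\sum_xx^2\exp(-\lambda x)\le C\zeta/\bar\lambda^2$, and $1/L\le C\eps^2/\bar\lambda^2$ by \eqref{E:small}. Summing \eqref{E:tail} over $x\ge1$ gives $\mu=\zeta(1+O(\eps^2/\bar\lambda^2))$. The derivative of $\log(1+1/\zeta)$ with respect to $\log\zeta$ is $-1/(1+\zeta)$. Hence $|\psi-\lambda|\le C\eps^2/\bar\lambda$ if $\Lambda$ is large enough.

\noindent{\bf Case II.} Here $\lambda<\Lambda\eps$. By \eqref{E:tail}, $S(x)\ge\gamma$ for $x\le\gamma/\eps$. Thus $0<\psi\le1/\mu\le C\eps$, and $|\psi-\lambda|\le C\eps$.
\end{proof}

\section{Stability of the typical table}
\label{S:stability}

This section is deterministic, and its constants are absolute. We need an estimate that holds in every cell, although the entries may range over many orders of magnitude. We obtain it by studying the flow $z-\mu$ across the level sets of a potential.

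\begin{proposition}
\label{P:stability}
There are constants $C,\eps_0>0$ with the following property. Let $(z_{ij})$ and $(\mu_{ij})$ be positive matrices with the same margins, where $z$ satisfies \eqref{E:theta}. Put $\psi_{ij}:=\log(1+1/\mu_{ij})$. Suppose that $0<\eps\le\eps_0$ and that $\omega_{ij}=a_i+b_j$, with $a_i,b_j\ge0$, satisfies
\[
|\psi_{ij}-\omega_{ij}|\le\min(\eps,\ \eps^2/\bar\omega_{ij})
\]
for all $i,j$. Then $|\theta_{ij}-\omega_{ij}|\le C\eps$ for all $i,j$.
\end{proposition}

\begin{proof}
Normalize the multipliers so that $\min_i\alpha_i=0$; then all $\beta_j$ are positive. Put
\[
u_i:=\alpha_i-a_i,\quad v_j:=b_j-\beta_j,\quad
d_{ij}:=\omega_{ij}-\psi_{ij},\quad k_{ij}:=(1+z_{ij})(1+\mu_{ij}).
\]
Then $\omega_{ij}-\theta_{ij}=v_j-u_i$ and
\begin{equation}
\label{E:flow}
z_{ij}-\mu_{ij}=k_{ij}(e^{-\theta_{ij}}-e^{-\psi_{ij}})
=k_{ij}\,e^{-\alpha_i}e^{-b_j}\,(e^{v_j}-e^{u_i+d_{ij}}).
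\end{equation}
A {\em level} is a real number $\tau$ different from all the $u_i$ and $v_j$. A cell $(i,j)$ {\em crosses} $\tau$ if $\tau$ lies between $u_i$ and $v_j$. Set
\[
f_{ij}(\tau):=(z_{ij}-\mu_{ij})(\ind\{v_j>\tau\}-\ind\{u_i>\tau\}),
\]
which vanishes unless the cell crosses $\tau$. Because the margins agree,
\begin{equation}
\label{E:balance}
\sum_{i,j}f_{ij}(\tau)=0.
\end{equation}
Say that a set of cells is {\em good} at $\tau$ if either none of them crosses $\tau$ or the sum of $f_{ij}(\tau)$ over the set is positive. We will partition the cells into sets that are all good at every level outside a set of Lebesgue measure $C\eps$. By \eqref{E:balance}, no cell crosses such a level, and so $|v_j-u_i|\le C\eps$, as required.

\noindent{\bf Step 1: rectangles.}
Consider a rectangle $I\times J$ on which $\max k_{ij}\le C_0\min k_{ij}$ and $|d_{ij}|\le\eta$. Put $D:=33C_0$ and assume $0<D\eta\le1$. Give row $i$ the mass $e^{-\alpha_i}$, column $j$ the mass $e^{-b_j}$, and each cell the product of the two. Let $u_*$ and $v_*$ be medians of $(u_i)_{i\in I}$ and $(v_j)_{j\in J}$ for these masses. We claim that $I\times J$ is good at every level $\tau$ at distance more than $D\eta$ from both medians.

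Call a crossing cell {\em long} if $u_i$ or $v_j$ is at distance at least $D\eta$ from $\tau$. The long cells carry at least a quarter of the mass of the crossing cells. Indeed, if $u_*<\tau<v_*$, then the cells with $u_i\le u_*$ and $v_j\ge v_*$ are long, and they carry at least a quarter of the mass of $I\times J$. If both medians are below $\tau$, then each crossing cell lies in exactly one row or column whose value is above $\tau$. At least half of the mass of such a row or column is on long cells. The other two cases are symmetric.

By \eqref{E:flow}, a crossing cell has
\[
f_{ij}(\tau)=k_{ij}\,e^{-\alpha_i}e^{-b_j}e^\tau(e^x-e^y)
\]
for some $x\ge-\eta$ and $y\le\eta$ with $x-y\ge-\eta$. Thus $e^x-e^y\ge-2\eta$. For a long cell, $x-y\ge(D-1)\eta$, and so
\[
e^x-e^y\ge e^{-\eta}(1-e^{-(D-1)\eta})\ge D\eta/4.
\]
Since $D/16>2C_0$, the claim follows.

\noindent{\bf Step 2: the partition.}
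For $x\ge0$, let $\ell(x)$ be the least integer $l\ge0$ with $\bar x\le2^{l+2}\eps$. The {\em type} of the cell $(i,j)$ is the pair
\[
l:=\max(\ell(a_i),\ell(b_j)),\qquad l':=\max(\ell(\alpha_i),\ell(\beta_j)).
\]
We always have $\bar\omega_{ij}\le2^{l+3}\eps$, and $\bar\omega_{ij}>2^{l+1}\eps$ if $l\ge1$. The same bounds relate $\bar\theta_{ij}$ to $l'$.

If $|l-l'|\ge3$, then $|v_j-u_i|\ge|\bar\omega_{ij}-\bar\theta_{ij}|>\eps\ge|d_{ij}|$. By \eqref{E:flow}, such a cell is good by itself at every level.

If $|l-l'|\le2$ and $\min(l,l')=0$, then $a_i,b_j,\alpha_i,\beta_j\in[0,16\eps]$, provided $\eps_0<1/16$. Such a cell crosses no level outside $[-16\eps,16\eps]$.

The remaining types have $l,l'\ge1$ and $|l-l'|\le2$. For these,
\[
1+z_{ij}\asymp1/\bar\theta_{ij}\asymp1/(2^l\eps),\qquad
1+\mu_{ij}\asymp1/\bar\psi_{ij}\asymp1/(2^l\eps),
\]
and $|d_{ij}|\le\eta_l:=2^{-l-1}\eps$. The cells with a given value of $l$ form two disjoint rectangles, and so do those with a given value of $l'$. Hence each type splits into at most four rectangles, giving at most twenty for each $l$. Step~1 applies to all of them with an absolute constant $C_0$, if $\eps_0$ is small.

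The levels that we have excluded have total measure at most
\[
32\eps+\sum_{l\ge1}20\cdot4D\eta_l\le C\eps.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:summary}}
\label{S:proof}

We prove parts (a) and (b) here. Part (c) follows from Proposition~\ref{P:corner} below.

\begin{proof}[Proof of Theorem~\ref{T:summary}(a)]
All constants in this proof are absolute. Let $e=(i,j)$, $\ell:=\min(i,j)$ and $\eta:=\ell^{-1/6}$, and drop the subscript $e$ from $S_e$ and $\mu_e$. We may assume that $\ell$ is large. We may also assume $\mu>\sqrt\eta$, since otherwise both distributions are within $\sqrt\eta$ of the point mass at zero. For this proof only, set
\[
h:=\lceil\eta\mu\rceil,\qquad Q:=S(h),\qquad K:=\lceil\eta^{-3/2}\rceil,\qquad A=B:=[\ell-1].
\]
By Lemma~\ref{L:basic}(c), each entry in $\{i\}\times B$ or $A\times\{j\}$ stochastically dominates $X_e$. Since $S(kh)\le Q^k$,
\begin{equation}
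\label{E:Q}
(1-Q)(1+\mu)\le h.
\end{equation}
We claim that there is a $\Delta\ge0$ with $\Delta\le C\eta$ and $(1-Q)\Delta\le C\eta^2$ such that
\begin{equation}
\label{E:Delta}
S(kh)\ge Q^k-\Delta,\qquad 0\le k\le K.
\end{equation}

\noindent{\bf Case I.} Here $h=1$. Then $Q\ge\sqrt\eta/2$, so Corollary~\ref{C:tail} applies with $g\asymp\sqrt\eta\,\ell$. This gives \eqref{E:Delta} with $\Delta=7K^2/g\le C\eta^{5/2}$.

\noindent{\bf Case II.} Here $h\ge2$. Then $h\le2\eta\mu$, and $1-Q\le2\eta$ by \eqref{E:Q}. Define $U$ and $V$ with $t=h$, so that $\bE[\ell-1-U]\le2\eta(\ell-1)$ and similarly for $V$. Condition on the residues modulo $h$. By Markov's inequality, the conditional means of $U$ and $V$ are both at least $(\ell-1)/2$, except with probability $8\eta$. When they are, apply Corollary~\ref{C:tail} to the coarsened table with $g\asymp\ell$. Averaging over the residues and using Jensen's inequality gives \eqref{E:Delta} with $\Delta=8\eta+CK^2/\ell\le C\eta$.

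Markov's inequality gives $S(Kh)\le\mu/(Kh)\le\sqrt\eta$, and therefore $Q^K\le C\sqrt\eta$. Put $q:=Q^{1/h}$. Let $x_0:=0$ in Case~I and $x_0:=h$ in Case~II. For $x\ge x_0$, log-concavity gives $S(x+1)\le qS(x)$ and $S(x)\le q^x$. So both $\bP\{X_e=x\}$ and $(1-q)q^x$ are at least $(1-q)S(x)$. Moreover,
\begin{equation}
\label{E:overlap}
(1-q)\sum_{x\ge x_0}S(x)\ge1-C\sqrt\eta.
\end{equation}
In Case~I this follows by summing \eqref{E:Delta}. In Case~II we use $h(1-q)\ge1-Q$ to bound the left side below by
\[
(1-Q)\sum_{k=2}^KS(kh)\ge Q^2-Q^{K+1}-K(1-Q)\Delta.
\]
Thus $X_e$ is within $C\sqrt\eta$ of the geometric distribution with ratio $q$.

It remains to adjust the mean. By \eqref{E:Q}, $(1-q)(1+\mu)$ is at most $1$ in Case~I and at most $1/Q$ in Case~II. Together with \eqref{E:overlap}, this shows that $(1-q)(1+\mu)=1+O(\sqrt\eta)$. Two geometric distributions with masses $\pi\le\pi'$ at zero are within $1-\pi/\pi'$ of each other, because the first dominates $\pi/\pi'$ times the second pointwise. The result follows.
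\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:summary}(b)]
We return to the notation of Section~\ref{S:rates}. Each row and each column of the typical table contains an entry of size at least $\delta s$. By \eqref{E:theta}, it follows that $\theta_e\le2/(\delta s)$ for every $e$. Hence
\begin{equation}
\label{E:zlower}
(h-1)\theta_e\le1\quad\text{and}\quad1+z_e\ge h.
\end{equation}
In particular, $(1+z_e)/\sigma\ge\gamma/\sqrt L$. By enlarging the constant in the theorem, we may therefore assume that $L$ is large and that $\#F\le g$.

Put $\omega_{ij}:=a_i+b_j$, with $a_i,b_j$ as in \eqref{E:psi}. Then $\eps+\bar\omega_{ij}\le C(\eps+\bar\lambda_{ij})$. The matrix of means has margins $r,c$, so Proposition~\ref{P:stability} applies with a constant multiple of $\eps$ in place of $\eps$. We obtain
\begin{equation}
\label{E:identify}
|\psi_e-\theta_e|+|\lambda_e-\theta_e|\le C\eps\quad\text{for every cell }e.
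\end{equation}
The derivative of $\log z$ with respect to $\theta=\log(1+1/z)$ is $-(1+z)\asymp-1/\bar\theta$. Thus \eqref{E:identify} proves the assertion about $\mu_e/z_e$.

Fix $e\in F$ and put $q:=z_e/(1+z_e)$. Let $p(x,w)$ be the probability that $X_e=x$ and that the other entries indexed by $F$ form the vector $w$. Let $A$ and $B$ consist of the rows and columns that do not meet $F$. For $1\le t\le h$, \eqref{E:lower} gives
\[
p(x+t,w)\ge(1-2/g)\,\bE[\rho;\ (X_f)_{f\in F}=(x,w)].
\]
By Lemma~\ref{L:rho}, the sums of the two sides over $(x,w)$ differ by at most $C/L$, and $\bE|\rho-S_e(t)|\le C/\sqrt L$. By \eqref{E:tail} and \eqref{E:identify}, $|S_e(t)-q^t|\le C/\sqrt L$. Therefore
\begin{equation}
\label{E:memoryless}
\sum_{x,w}|p(x+t,w)-q^tp(x,w)|\le C/\sqrt L,\qquad0\le t\le h.
\end{equation}

Set $\Gamma:=\sum_{t<h}q^t$ and $\tilde p(w):=\Gamma^{-1}\sum_{t<h}p(t,w)$. Note that $\Gamma\ge\gamma h$ by \eqref{E:zlower}. Comparing both $q^tp(x,w)$ and $q^xp(t,w)$ with $p(x+t,w)$, we find
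\[
\sum_{x<h}\sum_w|p(x,w)-q^x\tilde p(w)|
\le\frac1\Gamma\sum_{x,t<h}\sum_w|q^tp(x,w)-q^xp(t,w)|\le\frac{C}{\sqrt L}.
\]
Let $D:=\sum_{x,w}|p(x,w)-q^x\tilde p(w)|$, which is finite. Using \eqref{E:memoryless} with $t=h$ for the terms with $x\ge h$ gives $D\le C/\sqrt L+q^hD$. Since $1-q^h=\Gamma/(1+z_e)$, we conclude that $D\le C\eps(1+z_e)$.

Summing over $x$ shows that $\tilde p/(1-q)$ is within $D$ in $\ell^1$ of the law of $(X_f)_{f\in F\setminus\{e\}}$. So $p$ is within $D$ in total variation of the product of that law and $\Geo(z_e)$. Induction on $\#F$ completes the proof.
\end{proof}

\section{Examples of condensation}
\label{S:examples}

We begin with Barvinok's example: $m=n$ and $r=c=(R,n,\ldots,n)$, where $n\le R\le n/\delta$ for a fixed $\delta\le1/3$. For large $n$ we have $h=1$, $L=n$ and $\sigma\asymp\sqrt n$. Put
\[
\xi:=1+\sqrt2,\qquad\kappa:=\frac{\xi(1+\xi)}2,\qquad
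y_n:=\frac{R-\xi n}{\sqrt n},\qquad W_n:=\frac{X_{11}}{\sqrt n}-y_n.
\]
The critical value $\xi$ appears in \cite{DLP}.

\begin{proposition}
\label{P:corner}
Let $n\to\infty$.
\begin{itemize}
\item[(a)] If $y_n\to-\infty$, then $\dTV(X_{11},\Geo(z_{11}))\to0$.
\item[(b)] If $y_n\to y\in\mathbb R$, then $z_{11}=O(\sqrt n)$, and $W_n$ converges in distribution to a centered normal variable with variance $\kappa$ conditioned to exceed $-y$.
\item[(c)] If $y_n\to\infty$, then $W_n$ converges in distribution to a centered normal variable with variance $\kappa$.
\end{itemize}
\end{proposition}

In case (b) the limit of $X_{11}/\sqrt n$ is neither degenerate nor exponential, so it is not a limit of rescaled geometric distributions. Taking $R=\lfloor\xi n\rfloor$ proves Theorem~\ref{T:summary}(c).

\begin{proof}
By symmetry, the matrices $z$, $\mu$ and $\lambda$ are determined by their values in the cells $(1,1)$, $(1,2)$ and $(2,2)$. The margins force $z_{12},\mu_{12}=O(1)$ and $z_{22},\mu_{22}=1+O(1/n)$. For $0\le p<1$ let
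\[
\Phi(p):=\big(\sqrt{2/(1-p)}-1\big)^{-1}.
\]
Then $\Phi(p)=\xi-\kappa p+O(p^2)$ and $\Phi(p)\le\xi-\gamma p$.

The identity $2\theta_{12}=\theta_{11}+\theta_{22}$ gives $z_{12}=\Phi(1/(1+z_{11}))+O(1/n)$. The first row sum then yields
\[
0<z_{11}\le y_n\sqrt n+C+Cn/(1+z_{11}).
\]
Hence $z_{11}=o(\sqrt n)$ in case (a) and $z_{11}=O(\sqrt n)$ in case (b). Part (a) now follows from Theorem~\ref{T:summary}(b).

Let $p:=\bP\{X_{11}=0\}$. By \eqref{E:psi}, $\psi_e-\lambda_e=O(1/n)$ for $e=(1,2)$ and $e=(2,2)$. So \eqref{E:additive} gives $\mu_{12}=\Phi(p)+O(1/n)$. From the first row sum,
\begin{equation}
\label{E:corner}
\mu_{11}=R-\xi n+\kappa np+O(1+np^2),
\qquad
\mu_{11}\ge R-\xi n+\gamma np-C.
\end{equation}
Lemma~\ref{L:basic}(a) gives $p\mu_{11}\le1$. The second relation in \eqref{E:corner} therefore shows that $p=O(n^{-1/2})$ whenever $y_n$ is bounded below.

(b) Here $\mu_{11}=O(\sqrt n)$. Summing $S_{11}(x+x')\le S_{11}(x)S_{11}(x')$ over $x\ge0$ and $x'\ge1$ gives $\bE X_{11}^2\le2\mu_{11}(1+\mu_{11})$. Thus $(W_n)$ is bounded in $L^2$.

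Shifting by $kE_{11}$ replaces $R$ by $R-k$. Apply the first relation in \eqref{E:corner} to the shifted table and multiply by $S_{11}(k)$. For each fixed $K$, we get
\[
\kappa\sqrt n\,\bP\{X_{11}=k\}=\bE[W_n;\,X_{11}\ge k]+O(n^{-1/2})
\]
uniformly in $0\le k\le K\sqrt n$. Any subsequential limit of $W_n$ therefore has a density $f$ on $(-y,\infty)$ satisfying
\[
\kappa f(w)=\int_w^\infty xf(x)\,dx.
\]
This is the identity familiar from Stein's method. It gives $\kappa f'(w)=-wf(w)$, so $f(w)$ is proportional to $\exp(-w^2/(2\kappa))$.

(c) Fix $y\ge0$. By shifting, the law of $W_n$ given $\{W_n\ge-y\}$ is one of those covered by (b). Taking $y=0$ shows that the positive part of $W_n$ has bounded mean. By \eqref{E:corner}, $\bE W_n\ge-C$, and so $\bE|W_n|\le C$. Thus $\bP\{W_n<-y\}\le C/y$, and the claim follows from (b) by letting $y\to\infty$.
\end{proof}

The normal limit disappears as soon as the number of heavy rows and columns tends to infinity, however slowly. The next result applies to margins of the kind studied in \cite{DLP}, including those at the critical point.

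\begin{corollary}
Let $m=n$, and let $r=c$ consist of $\ell$ entries equal to $R$ followed by $n-\ell$ entries equal to $R'$, where $\delta n\le R'\le R\le n/\delta$ and $\ell\le n/2$. If $\delta$ is fixed and $\ell\to\infty$, then
\[
\max_e\dTV(X_e,\Geo(z_e))\to0.
\]
\end{corollary}

\begin{proof}
By symmetry, the typical entries outside the $\ell\times\ell$ corner are bounded, so Theorem~\ref{T:summary}(b) applies to them. It also applies to the corner if $z_{11}\le\sqrt{n/\ell}$. Otherwise,
\[
\ell\,|\mu_{11}-z_{11}|=(n-\ell)\,|\mu_{1n}-z_{1n}|=O(\sqrt n)
\]
gives $\mu_{11}/z_{11}=1+O(\ell^{-1/2})$. All corner entries have the law of $X_{\ell\ell}$, and the claim follows from Theorem~\ref{T:summary}(a).
\end{proof}

\begin{thebibliography}{CDS10}

\bibitem[Bar10]{Bar}
A.~Barvinok, \emph{What does a random contingency table look like?}, Combin. Probab. Comput. \textbf{19} (2010), 517--539.

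\bibitem[BH12]{BaH}
A.~Barvinok and J.~A. Hartigan, \emph{An asymptotic formula for the number of non-negative integer matrices with prescribed row and column sums}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4323--4368.

\bibitem[BH20]{BrH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[BLP23]{BLP}
P.~Br\"and\'en, J.~Leake, and I.~Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023), 43--90.

\bibitem[CM10]{CM}
E.~R. Canfield and B.~D. McKay, \emph{Asymptotic enumeration of integer matrices with large equal row and column sums}, Combinatorica \textbf{30} (2010), 655--680.

\bibitem[CDS10]{CDS}
S.~Chatterjee, P.~Diaconis, and A.~Sly, \emph{Properties of uniform doubly stochastic matrices}, arXiv:1010.6136.

\bibitem[DE85]{DE}
P.~Diaconis and B.~Efron, \emph{Testing for independence in a two-way table: new interpretations of the chi-square statistic}, Ann. Statist. \textbf{13} (1985), 845--874.

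\bibitem[DF80]{DF}
P.~Diaconis and D.~Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. \textbf{8} (1980), 745--764.

\bibitem[DLP20]{DLP}
S.~Dittmer, H.~Lyu, and I.~Pak, \emph{Phase transition in random contingency tables with non-uniform margins}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8313--8338.

\bibitem[EW17]{EW}
S.~N. Evans and A.~Wakolbinger, \emph{Radix sort trees in the large}, Electron. Commun. Probab. \textbf{22} (2017).

\bibitem[GM08]{GM}
C.~Greenhill and B.~D. McKay, \emph{Asymptotic enumeration of sparse nonnegative integer matrices with specified row and column sums}, Adv. in Appl. Math. \textbf{41} (2008), 459--481.

\bibitem[LM24]{LM}
H.~Lyu and S.~Mukherjee, \emph{Large random matrices with given margins}, arXiv:2407.14942.

\bibitem[McK84]{McK}
B.~D. McKay, \emph{Asymptotics for 0-1 matrices with prescribed line sums}, Enumeration and Design, Academic Press, 1984, pp.~225--238.

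\end{thebibliography}

\end{document}
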